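\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\rme}{{\rm e}}
\newcommand{\rmi}{{\rm i}}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\PER}{PER}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Zeros of multidimensional permanents]{A zero-free polydisc for
multidimensional permanents that does not shrink with the dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the permanent of a $d$-dimensional complex array does not
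vanish if all its entries lie within distance $2/(3\sqrt3)=0.384\ldots$
of $1$, whatever the dimension and the size of the array. The previously
known radius, due to A.~Barvinok, is of order $1/d$. The result is a
special case of a theorem on random partitions with complex block
weights, which also covers matchings in complete uniform hypergraphs and
has the optimal order of dependence on the block sizes. For ordinary
matrices we answer Barvinok's question of whether his radius $1/2$ can be
increased: it can, although not to $0.685$. As applications, we obtain an
approximation algorithm and a Berry--Esseen bound whose constants are
free of the dimension. The main proof is an induction on mean squares, in
which a factor lost in a Poincar\'e inequality is recovered from a
projection inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Multidimensional permanents}\label{sec:1.1}
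Let $A=(a_{i_1\dots i_d})$ be a complex $n\times\dots\times n$ array of
dimension $d\ge2$. Its \emph{permanent} is
\begin{equation}\label{eq:PER}
\PER A:=\sum_{\sigma_2,\dots,\sigma_d}\ \prod_{i=1}^n
a_{i\,\sigma_2(i)\dots\sigma_d(i)},
\end{equation}
where $\sigma_2,\dots,\sigma_d$ run over the permutations of
$\{1,\dots,n\}$. This is the partition function of perfect matchings in a
weighted $d$-partite hypergraph. For $d=2$ it is the usual permanent
$\per A$. We are interested in the \emph{zero-free radius}
\begin{equation}\label{eq:rho}
\rho_d:=\sup\bigl\{r:\ \PER A\ne0\text{ for all $n$ and all $A$ with }
\max|a_{i_1\dots i_d}-1|\le r\bigr\}.
\end{equation}
Repeating an array along a new index multiplies its permanent by $n!$, so
$\rho_2\ge\rho_3\ge\cdots$.

The interest in $\rho_d$ comes from Barvinok's interpolation method
\cite{Ba16}, \cite{BaBook}: strictly inside a zero-free polydisc, $\PER A$
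can be approximated deterministically in quasi-polynomial time. Improving
on \cite{Ba16}, Barvinok \cite[\S\,3]{Ba17} proved that
\begin{equation}\label{eq:eta}
\rho_d\ge\eta_d:=\sup_{0<\theta<2\pi/(3d-3)}
\sin\frac\theta2\,\cos\frac{(d-1)\theta}{2}.
\end{equation}
Here $\eta_2=1/2$, $\eta_3\approx0.272$, $\eta_4\approx0.184$, and
$\eta_d$ is of order $1/d$. A $2\times2$ example gives
$\rho_2\le1/\sqrt2$ \cite[\S\,4]{Ba17}. Zero-free regions of other shapes
for $d=2$ were found by Etingof \cite{Et19}, and arrays close to the
identity were treated in \cite{Ba19}.

The bound \eqref{eq:eta} leaves two problems open. The first is whether
$\rho_d$ really tends to zero. The second, raised explicitly in
\cite[\S\S\,1, 4]{Ba17}, is whether the constant $1/2$ for matrices can be
increased. We settle both.

\subsection{Random partitions with block weights}\label{sec:1.2}
It is convenient to work with a wider model. Let
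$V=V_1\sqcup\dots\sqcup V_p$ be a finite set divided into non-empty
\emph{colour classes}. For $S\subset V$ write $S^{(k)}:=S\cap V_k$, and put
\[
\BB(\pi):=\bigl\{S\subset V:\ |S^{(k)}|=\pi|V_k|\text{ for }k=1,\dots,p\bigr\}.
\]
Fix positive proportions $\pi_1,\dots,\pi_n$ with sum $1$, such that all
the numbers $\pi_j|V_k|$ are integers, and let $\pi_*:=\max_j\pi_j$. Let
$(S_1,\dots,S_n)$ be uniformly distributed on the ordered partitions of
$V$ with $S_j\in\BB(\pi_j)$. Given \emph{block weights}
$a_j\colon\BB(\pi_j)\to\CC$, define the partition function
\begin{equation}\label{eq:Z}
Z:=\EE\prod_{j=1}^n a_j(S_j).
\end{equation}

If $p=d$, $|V_k|=n$ and $\pi_j=1/n$, then a block is a multi-index
$(i_1,\dots,i_d)$. Taking every $a_j$ equal to $A$ gives
\begin{equation}\label{eq:Z=PER}
Z=\frac{\PER A}{(n!)^{d-1}}.
\end{equation}
If $p=1$, $|V|=nd$, $\pi_j=1/n$ and all the $a_j$ coincide, then $Z$ is
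the average weight of a perfect matching in the complete $d$-uniform
hypergraph. For positive weights, this quantity was studied by Barvinok
and Samorodnitsky \cite{BS11}.

\subsection{Mean squares in place of angles}\label{sec:1.3}
Like the proof of \eqref{eq:eta}, our argument is an induction based on
the Laplace expansion. In \cite{Ba17} one shows that replacing a single
vertex turns the partition function through an angle at most $\theta$.
Two cofactors in the expansion may differ in $d-1$ vertices, which forces
$\theta=O(1/d)$.

We control instead the \emph{variance} of a random cofactor. A Poincar\'e
inequality bounds this variance in terms of the effect of a single vertex,
and a factor $d$ is again lost. However, one vertex of a random block
accounts, on average, for at most a fraction $1/d$ of the variance of any
function of that block. The two factors cancel.

There is one obstacle. The cofactors themselves may be very sensitive to a
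single vertex; for $n=2$ they are arbitrary entries of $A$. We therefore
apply the Poincar\'e inequality to a smoothed cofactor, in which the weight
of one block is erased, and estimate the smoothing error at the same time.

\subsection{Synopsis and layout}\label{sec:1.4}
Throughout the paper,
\[
r_0:=\frac{2}{3\sqrt3}=0.3849\ldots
\]
The main result (Theorem~\ref{thm:main}) is that $Z\ne0$ whenever
$|a_j-1|\le r_0\sqrt{\pi_j/\pi_*}$ for all $j$. The square root is the
correct order (Section~\ref{sec:ex2}). For equal blocks the theorem and an
explicit example (Corollary~\ref{cor:PER} and Section~\ref{sec:ex1}) give
\[
0.384<\rho_d<0.685\qquad\text{for every }d\ge2.
\]
A separate rigidity argument shows that $\rho_2>1/2$
(Theorem~\ref{thm:matrix}).

Section~\ref{sec:2} collects the identities and inequalities needed for
the induction. The zero-free theorems and the examples are in
Section~\ref{sec:3}. In Section~\ref{sec:4} we derive the approximation
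algorithm and a limit theorem for additive statistics of blocks.
Section~\ref{sec:5} sets the results against the earlier bounds and states
what remains undetermined.

\section{Preliminaries}\label{sec:2}

For a complex random variable $X$ we write $\|X\|:=(\EE|X|^2)^{1/2}$ and
$\Var X:=\|X-\EE X\|^2$.

\subsection{Partition functions of subsystems}\label{sec:2.1}
For $J\subset\{1,\dots,n\}$ put $\pi_J:=\sum_{j\in J}\pi_j$.

\begin{definition}
A \emph{subsystem} is a pair $(J,U)$ with $J\ne\emptyset$ and
$U\in\BB(\pi_J)$. Its partition function is
$Z_J(U):=\EE\prod_{j\in J}a_j(S_j)$, where $(S_j)_{j\in J}$ is a uniformly
random ordered partition of $U$ with $S_j\in\BB(\pi_j)$. We also set
$Z_\emptyset(\emptyset):=1$.
\end{definition}

In a fixed subsystem, a given vertex belongs to $S_j$ with probability
$w_j:=\pi_j/\pi_J$. Define the random \emph{cofactors} and their means by
\begin{equation}\label{eq:FY}
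F_j:=Z_{J\setminus\{j\}}(U\setminus S_j),\qquad
y_j:=\EE F_j,\qquad
Y_J(U):=\sum_{j\in J}w_jy_j.
\end{equation}
Conditioning on $S_j$ gives
\begin{equation}\label{eq:block}
Z_J(U)=\EE\bigl[a_j(S_j)F_j\bigr],\qquad j\in J.
\end{equation}
The next lemma concerns the mean weight of a partition when the weight of
the block containing a given vertex is erased.

\begin{lemma}\label{lm:H}
For $u\in U$, the quantity
\begin{equation}\label{eq:H}
H_J(U\setminus\{u\}):=\sum_{j\in J}w_j\,\EE[F_j\mid u\in S_j]
\end{equation}
depends on $U$ and $u$ only through the set $U\setminus\{u\}$. Moreover,
\begin{gather}
\label{eq:vertex}
Z_J(U)=H_J(U\setminus\{u\})+\sum_{j\in J}w_j\,
\EE\bigl[(a_j(S_j)-1)F_j\mid u\in S_j\bigr],\\
\label{eq:meanH}
Y_J(U)=\frac1{|U^{(k)}|}\sum_{u\in U^{(k)}}H_J(U\setminus\{u\}),
\qquad k=1,\dots,p.
\end{gather}
\end{lemma}

\begin{proof}
Given $u\in S_j$, the set $U\setminus S_j$ is uniformly distributed on the
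members of $\BB(\pi_J-\pi_j)$ contained in $U\setminus\{u\}$. This proves
the first claim. Conditioning on the block that contains $u$, we get
\[
Z_J(U)=\sum_{j\in J}w_j\,\EE[a_j(S_j)F_j\mid u\in S_j],
\]
which is \eqref{eq:vertex}. Finally, $S_j$ always contains exactly
$w_j|U^{(k)}|$ vertices of $U^{(k)}$. Hence the average of
$\EE[F_j\mid u\in S_j]$ over $u\in U^{(k)}$ is $y_j$, and
\eqref{eq:meanH} follows.
\end{proof}

\subsection{Two variance inequalities}\label{sec:2.2}
Let $U\subset V$ meet every colour class. For $f\colon U\to\CC$ set
\begin{equation}\label{eq:Q}
Q_U(f):=\sum_{k=1}^p\bigl(|U^{(k)}|-1\bigr)\Var_{u\in U^{(k)}}f(u),
\end{equation}
where the variances refer to the uniform distribution. This is a
non-negative quadratic form, unchanged when a constant is added to $f$.

In this subsection $w\in(0,1]$ is such that all $w|U^{(k)}|$ are integers,
and $S$ is a uniformly random subset of $U$ with $|S^{(k)}|=w|U^{(k)}|$ for
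all $k$. The sets $S^{(1)},\dots,S^{(p)}$ are then independent. Both lemmas
below are classical in substance, and we prove them because the exact
constants matter. The first is a version, for sampling without
replacement, of Hoeffding's projection inequality \cite{Ho48}.

\begin{lemma}\label{lm:proj}
Let $g$ be a complex function of $S$, and let
$\hat g(u):=\EE[g\mid u\in S]$. Then
\[
w\,Q_U(\hat g)\le(1-w)\Var g.
\]
\end{lemma}

\begin{proof}
We may assume that $\EE g=0$. Then $\hat g$ sums to zero on each
$U^{(k)}$. Put $M_k:=|U^{(k)}|$ and
\[
L:=\sum_{k=1}^p\frac{M_k-1}{M_k}\sum_{u\in S^{(k)}}\hat g(u).
\]
Since $\PP\{u\in S\}=w$, we have $\EE[g\overline L]=w\,Q_U(\hat g)$.

Classes with $M_k=1$ do not contribute to $L$. For distinct
$u,v\in U^{(k)}$ we have
$\PP\{u\in S\}-\PP\{u,v\in S\}=w(1-w)M_k/(M_k-1)$. The zero-sum property
therefore gives
\[
\EE\,\Bigl|\sum_{u\in S^{(k)}}\hat g(u)\Bigr|^2
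=\frac{w(1-w)M_k}{M_k-1}\sum_{u\in U^{(k)}}|\hat g(u)|^2.
\]
The contributions of different classes to $L$ are independent and centred,
so $\|L\|^2=w(1-w)\,Q_U(\hat g)$. The claim now follows from
$|\EE[g\overline L]|^2\le\|g\|^2\|L\|^2$.
\end{proof}

The second lemma is a Poincar\'e inequality. Its proof uses the
commutation relation for the up and down operators of the Boolean lattice
(see \cite[Ch.~4]{St13}).

\begin{lemma}\label{lm:poincare}
Let $w<1$ and $R:=U\setminus S$. Suppose that complex set functions $Y$
and $H$ satisfy
\[
Y(R)=\frac1{|R^{(k)}|}\sum_{u\in R^{(k)}}H(R\setminus\{u\})
\]
for every value of $R$ and every $k$. Then
\[
\Var Y(R)\le w\,\EE\,Q_R\bigl(u\mapsto H(R\setminus\{u\})\bigr).
\]
\end{lemma}

\begin{proof}
By the Efron--Stein inequality \cite{ES81}, \cite{Ste86}, the variance of a
function of the independent variables $R^{(1)},\dots,R^{(p)}$ is at most
the sum of its expected variances in one variable, the others being fixed.
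It is thus enough to treat $p=1$. Write $M:=|U|$ and $m:=|R|=(1-w)M$.

For $1\le\ell\le m$, let $T_\ell$ map functions on the $(\ell-1)$-subsets
of $U$ to functions on the $\ell$-subsets by
$(T_\ell f)(X):=\sum_{u\in X}f(X\setminus\{u\})$. Let $|\cdot|_2$ denote
the norm with respect to counting measure, and $T_\ell^*$ the adjoint.
Both $T_\ell$ and $T_\ell^*$ send functions with zero sum to functions with
zero sum. For $\ell\ge2$, the matrices $T_\ell^*T_\ell$ and
$T_{\ell-1}T_{\ell-1}^*$ agree off the diagonal, and their diagonal entries
are $M-\ell+1$ and $\ell-1$. Hence
\begin{equation}\label{eq:comm}
|T_\ell f|_2^2=|T_{\ell-1}^*f|_2^2+(M-2\ell+2)\,|f|_2^2.
\end{equation}
It follows by induction that, for $f$ with zero sum,
\begin{equation}\label{eq:Tnorm}
|T_\ell f|_2^2\le(\ell-1)(M-\ell)\,|f|_2^2.
\end{equation}
Indeed, for $\ell=1$ such an $f$ is zero. For $\ell\ge2$, the restrictions
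of $T_{\ell-1}$ and $T_{\ell-1}^*$ to functions with zero sum have the same
norm, and $(\ell-2)(M-\ell+1)+M-2\ell+2=(\ell-1)(M-\ell)$.

Let $u$ be a uniformly random point of $R$, so that $R\setminus\{u\}$ is a
uniformly random $(m-1)$-subset of $U$. Apply \eqref{eq:Tnorm} with
$\ell=m$ to $H$ minus its mean. Since $Y=T_mH/m$ and
$\binom M{m-1}/\binom Mm=m/(M-m+1)$, we obtain
\[
\Var Y(R)\le s\Var H(R\setminus\{u\}),\qquad
s:=\frac{(m-1)(M-m)}{m(M-m+1)}<1.
\]
Also $\Var H(R\setminus\{u\})=\Var Y(R)+\EE\Var_{u\in R}H(R\setminus\{u\})$.
It remains to note that $s/(1-s)=(m-1)(M-m)/M=w(m-1)$.
\end{proof}

\subsection{A geometric lemma}\label{sec:2.3}

\begin{lemma}\label{lm:angle}
Let $F$ and $Y$ be complex random variables on a finite probability space,
with $\|Y\|>0$ and
\[
\|F-Y\|^2+\Var Y\le\tfrac13\,\|Y\|^2.
\]
Then $|\EE F|\ge\frac23\|F\|>0$.
\end{lemma}

\begin{proof}
Put $\alpha:=\|F-Y\|/\|Y\|$ and $\beta:=\sqrt{\Var Y}/\|Y\|$. As
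$\alpha,\beta<1$, we have $\|F\|>0$ and $\EE Y\ne0$. Multiplying $F$ and
$Y$ by a constant, assume that $\EE Y>0$. Measure angles by the real inner
product $\Re\,\EE[X\overline{X'}]$. The angle between $Y$ and the constant
$1$ is $\arcsin\beta$, and the angle between $F$ and $Y$ is at most
$\arcsin\alpha$. By the triangle inequality for angles,
\[
\frac{\Re\,\EE F}{\|F\|}\ge\sqrt{(1-\alpha^2)(1-\beta^2)}-\alpha\beta
\ge1-\alpha^2-\beta^2\ge\frac23.
\]
The middle inequality holds because
\[
(1-\alpha^2)(1-\beta^2)-(1-\alpha^2-\beta^2+\alpha\beta)^2
=(1-\alpha^2-\beta^2)(\alpha-\beta)^2.\qedhere
\]
\end{proof}

\section{Zero-Free Theorems for the Partition Function}\label{sec:3}

\subsection{The inductive property}\label{sec:3.1}
In Sections \ref{sec:3.1} and \ref{sec:3.2} the weights are assumed to
satisfy
\begin{equation}\label{eq:assume}
|a_j(S)-1|\le r_0\sqrt{\pi_j/\pi_*}\,,\qquad
S\in\BB(\pi_j),\quad j=1,\dots,n.
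\end{equation}

\begin{definition}
A subsystem $(J,U)$ is \emph{regular} if its cofactors \eqref{eq:FY}
satisfy $|\EE F_j|\ge\frac23\|F_j\|>0$ for every $j\in J$.
\end{definition}

We measure the sensitivity of a subsystem to a single vertex by
\[
D_J(U):=Q_U\bigl(u\mapsto H_J(U\setminus\{u\})\bigr).
\]
Regularity bounds this sensitivity together with the error made in
replacing $Z_J(U)$ by $Y_J(U)$.

\begin{lemma}\label{lm:key}
If $(J,U)$ is regular, then $Z_J(U)\ne0$, $Y_J(U)\ne0$ and
\begin{equation}\label{eq:key}
|Z_J(U)-Y_J(U)|^2+\frac{\pi_*}{\pi_J}\,D_J(U)\le\frac13\,|Y_J(U)|^2.
\end{equation}
\end{lemma}

\begin{proof}
Write $z:=Z_J(U)$ and $g_j:=(a_j(S_j)-1)F_j$. The variable $g_j$ is a
function of $S_j$, and $\EE g_j=z-y_j$ by \eqref{eq:block}. Put
$\hat g_j(u):=\EE[g_j\mid u\in S_j]$. Lemma~\ref{lm:proj}, the assumption
\eqref{eq:assume} and regularity give
\[
|z-y_j|^2+w_j\,Q_U(\hat g_j)\le\|g_j\|^2
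\le\frac4{27}\cdot\frac{\pi_j}{\pi_*}\cdot\frac94\,|y_j|^2
=\frac{\pi_j}{3\pi_*}\,|y_j|^2.
\]
Multiplying by $\pi_*/\pi_j\ge1$ and recalling that $w_j=\pi_j/\pi_J$, we
deduce that
\begin{equation}\label{eq:keyj}
|z-y_j|^2+\frac{\pi_*}{\pi_J}\,Q_U(\hat g_j)\le\frac13\,|y_j|^2,
\qquad j\in J.
\end{equation}
Since $y_j\ne0$, this excludes $z=0$.

For fixed $z$, the function
\[
(y,f)\longmapsto|z-y|^2-\tfrac13|y|^2+\frac{\pi_*}{\pi_J}\,Q_U(f)
\]
is convex, because its quadratic part
$\frac23|y|^2+(\pi_*/\pi_J)\,Q_U(f)$ is non-negative. By \eqref{eq:keyj} it
is non-positive at each point $(y_j,\hat g_j)$, and hence at
$\sum_jw_j(y_j,\hat g_j)$. Now $\sum_jw_jy_j=Y_J(U)$, while
$\sum_jw_j\hat g_j(u)=z-H_J(U\setminus\{u\})$ by \eqref{eq:vertex}. This
proves \eqref{eq:key}. Finally, \eqref{eq:key} and $z\ne0$ imply that
$Y_J(U)\ne0$.
\end{proof}

\subsection{The general case}\label{sec:3.2}

\begin{theorem}\label{thm:main}
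For any colour classes and any proportions as in
Section~\textup{\ref{sec:1.2}}, condition \eqref{eq:assume} implies that
$Z\ne0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lm:key}, it suffices to show that every subsystem $(J,U)$ is
regular. We use induction on $|J|$. If $|J|=1$, the only cofactor is
identically $1$.

Let $|J|\ge2$. Fix $j\in J$ and put $I:=J\setminus\{j\}$ and
$R:=U\setminus S_j$. Then $F_j=Z_I(R)$. For every value of $R$, the
subsystem $(I,R)$ is regular by the induction hypothesis. Thus
$Y_I(R)\ne0$, and averaging \eqref{eq:key} over $R$ yields
\begin{equation}\label{eq:averaged}
\|F_j-Y_I(R)\|^2+\frac{\pi_*}{\pi_I}\,\EE D_I(R)\le\frac13\,\|Y_I(R)\|^2.
\end{equation}
By Lemma~\ref{lm:H}, the set functions $Y_I$ and $H_I$ satisfy the
hypothesis of Lemma~\ref{lm:poincare}, with $w=\pi_j/\pi_J$. Consequently,
\[
\Var Y_I(R)\le\frac{\pi_j}{\pi_J}\,\EE D_I(R)
\le\frac{\pi_*}{\pi_I}\,\EE D_I(R).
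\]
Substituting this into \eqref{eq:averaged}, we see that
Lemma~\ref{lm:angle} applies to $F_j$ and $Y_I(R)$. Hence
$|\EE F_j|\ge\frac23\|F_j\|>0$. As $j\in J$ was arbitrary, $(J,U)$ is
regular.
\end{proof}

\begin{corollary}\label{cor:PER}
Let $d\ge2$ and $n\ge1$.

\textup{(a)} If all entries of a $d$-dimensional $n\times\dots\times n$
array $A$ lie in the disc $|z-1|\le r_0$, then $\PER A\ne0$. In particular,
$\rho_d\ge r_0$.

\textup{(b)} Let every $d$-subset $S$ of a set of $N\ge nd$ vertices carry
a weight $a(S)$ in the same disc. Then
$\sum_{\mathcal M}\prod_{S\in\mathcal M}a(S)\ne0$, where $\mathcal M$ runs
over the families of $n$ pairwise disjoint $d$-subsets.
\end{corollary}

\begin{proof}
Part (a) follows from \eqref{eq:Z=PER}. For (b), take $p=1$, with $n$
blocks of size $d$ and weight $a$, and $N-nd$ blocks of size $1$ and
weight $1$. The sum in question is a positive multiple of $Z$.
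\end{proof}

\subsection{The matrix case}\label{sec:3.3}
For $d=2$ the radius $1/2$ of \cite{Ba17} is larger than $r_0$, and it is
the largest radius for which the angle induction used there closes. We
show that the configuration which would make that induction sharp cannot
occur. Lemma~\ref{lm:stab} below is a stability version of an inequality
of Bukh \cite[\S\,4]{Ba17}.

In this subsection all objects depend on a parameter $\nu\to\infty$, to
which the symbol $o(1)$ refers. The lengths of the vectors may vary with
$\nu$ in any way. A vector $x=(x_1,\dots,x_m)$ with non-zero entries is
called \emph{narrow} if any two entries have ratio of moduli at most $6$
and make an angle at most $\pi/2+o(1)$.

\begin{lemma}\label{lm:stab}
Let $x$ be narrow, put $\sigma:=\sum_lx_l$, and suppose that
$\sum_l|x_l|\ge(\sqrt2-o(1))|\sigma|$. Then, for large $\nu$, we have
$\sigma\ne0$ and
\[
\arg(x_l/\sigma)=\pm\pi/4+o(1)
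\]
for all but $o(m)$ indices $l$, each sign occurring at least $m/13$ times.
The error terms in the conclusion depend only on those in the hypotheses.
\end{lemma}

\begin{proof}
Let $\theta=\pi/2+o(1)$ bound the angles between the entries. The
arguments of $x_l/x_1$ lie in $[-\theta,\theta]$. Two of them differ by at
most $2\theta<2\pi-\theta$, and therefore by at most $\theta$. After a
rotation we may thus assume that $t_l:=\arg x_l\in[-\theta/2,\theta/2]$. In
particular, $\sigma\ne0$. With $q_l:=|x_l|/\sum_k|x_k|$ we have
\[
\frac1{\sqrt2}-o(1)\le\cos\frac\theta2\le\sum_lq_l\cos t_l
\le\Bigl|\sum_lq_l\rme^{\rmi t_l}\Bigr|\le\frac1{\sqrt2}+o(1).
\]
Hence $\sum_lq_l(\cos t_l-\cos(\theta/2))=o(1)$ and
$\sum_lq_l\sin t_l=o(1)$. The first sum has non-negative terms, so
$|t_l|=\pi/4+o(1)$ outside a set of $q$-mass $o(1)$. The second relation
shows that $\arg\sigma=o(1)$ and that each sign has $q$-mass $1/2+o(1)$.
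Since $1/(6m)\le q_l\le6/m$, the lemma follows.
\end{proof}

\begin{theorem}\label{thm:matrix}
There is an absolute constant $r_1>1/2$ such that $\per A\ne0$ for every
square matrix $A$ with entries in the disc $|z-1|\le r_1$. That is,
$\rho_2>1/2$.
\end{theorem}

\begin{proof}
Fix a radius $r<1/\sqrt2$. Given an $(m-1)\times m$ matrix with entries in
the disc $|z-1|\le r$, the permanents of its $m$ maximal square submatrices
form a \emph{minor vector of order $m$}. The minor vector of order $1$ is
$(1)$. Using $m\times(m-1)$ matrices gives the same vectors. Call a vector
$x$ \emph{coherent} if $0<\sum_l|x_l|\le\sqrt2\,|\sum_lx_l|$. For coherent
$x$ and any numbers $b_l$ with $|b_l-1|\le r$,
\begin{equation}\label{eq:coherent}
\sum_lb_lx_l=(1+\varphi)\sum_lx_l,\qquad|\varphi|\le\sqrt2\,r<1.
\end{equation}
By the Laplace expansion, it suffices to find $r>1/2$ for which all minor
vectors are coherent.

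Suppose that this fails along a sequence $r=r_\nu\downarrow1/2$. For each
$\nu$ take a non-coherent minor vector $x$ of the least possible order
$m+1\ge2$. Let $B=(b_{il})$ be the corresponding $m\times(m+1)$ matrix,
where $x_j$ is the permanent of $B$ without column $j$. Put
$e_{il}:=b_{il}-1$.

\smallskip
(i) \emph{All minor vectors of order at most $m+1$ are narrow.} For
$j\ne k$, let $G_i^{jk}$ be the permanent of $B$ without row $i$ and
columns $j,k$. The vector $(G_i^{jk})_i$ is a minor vector of order $m$, so
it is coherent. Write $\sigma_{jk}:=\sum_iG_i^{jk}$ and
$\gamma_i^{jk}:=G_i^{jk}/\sigma_{jk}$. Both are symmetric in $j,k$.
Expanding $x_j$ along column $k$, we get
\begin{equation}\label{eq:pair}
x_j=(1+\varphi_{jk})\,\sigma_{jk},\qquad
\varphi_{jk}:=\sum_ie_{ik}\gamma_i^{jk},\qquad
|\varphi_{jk}|\le\frac1{\sqrt2}+o(1).
\end{equation}
Thus $x_j/x_k=(1+\varphi_{jk})/(1+\varphi_{kj})$. The disc
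$|z-1|\le1/\sqrt2$ subtends the angle $\pi/2$ at the origin, and the ratio
of moduli of two of its points is at most $3+2\sqrt2<6$. Hence $x$ is
narrow. The same argument applies to all lower orders, with the same error
term.

\smallskip
(ii) \emph{The structure of the columns.} Since $x$ is not coherent,
Lemma~\ref{lm:stab} provides disjoint sets $P$ and $M$ of columns, each of
size at least $(m+1)/13$ and together containing all but $o(m)$ columns,
such that
\[
\arg(x_j/x_k)=\pi/2+o(1),\qquad j\in P,\quad k\in M.
\]
This and the following estimates are uniform in $(j,k)\in P\times M$. For
such a pair, $1+\varphi_{jk}$ and $1+\varphi_{kj}$ must approach the points
$(1+\rmi)/2$ and $(1-\rmi)/2$, where the tangents from the origin touch the
above disc. Therefore
\begin{equation}\label{eq:phi}
\varphi_{jk}=\frac{\rme^{3\pi\rmi/4}}{\sqrt2}+o(1),\qquad
\varphi_{kj}=\frac{\rme^{-3\pi\rmi/4}}{\sqrt2}+o(1).
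\end{equation}

Write $\gamma_i:=\gamma_i^{jk}$. Since
$|\varphi_{jk}|\le r\sum_i|\gamma_i|\le\sqrt2\,r$, it follows that
$\sum_i|\gamma_i|=\sqrt2-o(1)$. The numbers $e_{ik}\gamma_i/|\gamma_i|$
have moduli at most $1/2+o(1)$, and their mean with weights proportional
to $|\gamma_i|$ is $\frac12\rme^{3\pi\rmi/4}+o(1)$. Their variance is
therefore $o(1)$. The weights are within a factor $6$ of the uniform ones,
and the same reasoning applies to column $j$. Hence, for all but $o(m)$
rows $i$,
\[
e_{ik}\,\frac{\gamma_i}{|\gamma_i|}=\tfrac12\,\rme^{3\pi\rmi/4}+o(1),\qquad
e_{ij}\,\frac{\gamma_i}{|\gamma_i|}=\tfrac12\,\rme^{-3\pi\rmi/4}+o(1).
\]
Now apply Lemma~\ref{lm:stab} to $(\gamma_i)$. We find that, up to errors
$o(1)$, all but $o(m)$ rows have one of two types with respect to the pair
$(j,k)$:
\begin{equation}\label{eq:types}
\begin{array}{llll}
\text{type }+:\quad&\arg\gamma_i^{jk}=\pi/4,\quad&e_{ij}=-1/2,\quad&e_{ik}=\rmi/2;\\[.2pc]
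\text{type }-:\quad&\arg\gamma_i^{jk}=-\pi/4,\quad&e_{ij}=-\rmi/2,\quad&e_{ik}=-1/2.
\end{array}
\end{equation}
Each type occurs at least $m/13$ times. The remaining rows will be called
exceptional for $(j,k)$.

\smallskip
(iii) \emph{The choice of a row.} Fix $j\in P$ and $k\in M$. Call a column
$l$ \emph{good} for a row $i$ if either $l\in P$ and $i$ is not exceptional
for $(l,k)$, or $l\in M$ and $i$ is not exceptional for $(j,l)$. Only
$o(m^2)$ pairs $(i,l)$ fail to be good. We can therefore choose a row $i$
of type $-$ for $(j,k)$ such that all but $o(m)$ columns are good for it.

In this row $e_{ij}=-\rmi/2+o(1)$ and $e_{ik}=-1/2+o(1)$. By
\eqref{eq:types}, these values rule out type $+$ for every pair $(j,l)$
with $l\in M$ and for every pair $(l,k)$ with $l\in P$. Hence, with
$b_*:=1-\rmi/2$, the good columns satisfy
\begin{equation}\label{eq:row}
\begin{aligned}
b_{il}&=b_*+o(1)&&(l\in P),\\
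b_{il}&=\tfrac12+o(1),\quad\arg\gamma_i^{jl}=-\pi/4+o(1)\qquad&&(l\in M).
\end{aligned}
\end{equation}

\smallskip
(iv) \emph{The contradiction.} Put $c_l:=G_i^{jl}/x_j$ for $l\ne j$.
Expanding $x_j$ along row $i$ and dividing by $b_*x_j$, we obtain
\begin{equation}\label{eq:final}
\frac1{b_*}=\sum_{l\ne j}\frac{b_{il}}{b_*}\,c_l.
\end{equation}
The vector $(G_i^{jl})_{l\ne j}$ is a minor vector of order $m$, so it is
coherent and narrow. By \eqref{eq:coherent}, $\sum_l|c_l|=O(1)$, and so
$|c_l|=O(1/m)$ for each $l$. The columns that are not good thus contribute
$o(1)$ to \eqref{eq:final}.

For a good $l\in M$ we have $c_l=\gamma_i^{jl}/(1+\varphi_{jl})$, so
$\arg c_l=-\pi/2+o(1)$ by \eqref{eq:phi} and \eqref{eq:row}. The
corresponding term of \eqref{eq:final} has argument
$-\pi/2+\arctan\frac12+o(1)$, and hence negative imaginary part. In
particular, this applies to $l=k$. By narrowness, every $c_l$ makes an
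angle at most $\pi/2+o(1)$ with $c_k$, so $\Im c_l\le o(|c_l|)$. By
\eqref{eq:row}, the good columns $l\in P$ then contribute at most $o(1)$ to
the imaginary part of \eqref{eq:final}. Altogether
$\Im(1/b_*)\le o(1)$. This is impossible, since $\Im(1/b_*)=2/5$.
\end{proof}

\subsection{Examples}\label{sec:3.4}

\subsubsection{A vanishing permanent of order three}\label{sec:ex1}
The $3\times3$ matrix with diagonal entries $a$ and off-diagonal entries
$b$ has permanent $a^3+3ab^2+2b^3$. The polynomial $t^3+3t+2$ has one real
root $-\tau$, with $0.596<\tau<0.597$. If $t$ is a non-real root, then
$t+\bar t=\tau$ and $|t|^2=\tau^2+3$. Hence
\[
r:=\frac{|t-1|}{1+|t|}=\frac{\sqrt{\tau^2-\tau+4}}{1+\sqrt{\tau^2+3}}
<\frac{1.939}{2.8317}<0.685.
\]
Set $u:=(t-1)/(1+|t|)$, $a:=1+u$ and $b:=1-u|t|/t$. Then
$|a-1|=|b-1|=r$ and $a=tb$, so the permanent is zero. Therefore
\begin{equation}\label{eq:upper}
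\rho_d\le\rho_2<0.685,\qquad d\ge2.
\end{equation}

\subsubsection{Unequal blocks}\label{sec:ex2}
Let $p=1$ and $|V|=2m$, with one block $S_1$ of size $m$ and $m$ blocks of
size $1$. Thus $\pi_j/\pi_*=1/m$ for $j\ge2$. Let $s\colon V\to\{-1,1\}$
have zero sum, fix $t>0$, and put
\[
a_j(\{u\}):=\exp\bigl\{\rmi t\,s(u)/\sqrt m\,\bigr\},\qquad j\ge2.
\]
Then $|a_j-1|\le t\sqrt{\pi_j/\pi_*}$. The product of these weights is
\[
\xi(S_1):=\exp\Bigl\{\frac{\rmi t}{\sqrt m}\sum_{u\notin S_1}s(u)\Bigr\}.
\]
The sum here has mean $0$ and variance $m^2/(2m-1)$. By the central limit
theorem for the hypergeometric distribution,
$\mu:=\EE\,\xi(S_1)\to\rme^{-t^2/4}$ as $m\to\infty$. The choice
$a_1:=1-\mu\bar\xi$ gives $Z=\mu-\mu=0$, while $|a_1-1|=|\mu|$.

So even if the largest block is confined to a disc of small fixed radius
$\varepsilon$, zeros appear for large $m$ once the small blocks are allowed
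the radius $t\sqrt{\pi_j/\pi_*}$ with $t>2\sqrt{\log(1/\varepsilon)}$. In
particular, the square root in \eqref{eq:assume} cannot be replaced by a
smaller power, at the cost of any constant factor.

\section{Applications}\label{sec:4}

\subsection{Deterministic approximation}\label{sec:4.1}
Combining Corollary~\ref{cor:PER} with Barvinok's interpolation
\cite[\S\S\,1, 2]{Ba16} gives an algorithm whose exponent does not involve
$d$.

\begin{theorem}\label{thm:algorithm}
For every $0<r<r_0$ there is a constant $C(r)$ with the following property.
Let $A$ be a $d$-dimensional $n\times\dots\times n$ array, where $n,d\ge2$,
whose $L=n^d$ entries lie in the disc $|z-1|\le r$. For $0<\varepsilon<1$,
a value of $\log\PER A$ can be computed within additive error $\varepsilon$
in $L^{C(r)\log(n/\varepsilon)}$ arithmetic operations.
\end{theorem}

\begin{proof}
Let $g(z)=\sum_kg_kz^k$ be the partition function \eqref{eq:Z=PER} of the
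array with entries $1+z(a_{i_1\dots i_d}-1)$. This polynomial has degree at
most $n$, satisfies $g(0)=1$, and has no zeros in $|z|\le\beta:=r_0/r$.
Factorizing it, we see that $\log g(z)=\sum_{k\ge1}\lambda_kz^k$ with
$|\lambda_k|\le n/(k\beta^k)$. Hence $\sum_{k\le K}\lambda_k$ is within
$\varepsilon/2$ of $\log g(1)$ for some $K=O_r(\log(n/\varepsilon))$.

For $k\le n$ we have $g_k=\binom nk\,\EE\prod_{j\le k}(a_j(S_j)-1)$, and
the expectation is an average of at most $L^k$ products. The numbers
$\lambda_1,\dots,\lambda_K$ are then found successively from
$kg_k=\sum_{j=1}^kj\lambda_jg_{k-j}$. It remains to add $(d-1)\log n!$,
computed within $\varepsilon/2$.
\end{proof}

\begin{remark}
By Theorem~\ref{thm:matrix}, for $d=2$ the same algorithm works on a disc
of radius larger than $1/2$.
\end{remark}

\subsection{Additive statistics of blocks}\label{sec:4.2}
In the model of Section~\ref{sec:1.2}, let $f_j\colon\BB(\pi_j)\to\RR$
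satisfy $|f_j|\le s_j:=\sqrt{\pi_j/\pi_*}$. Put
\[
X:=\sum_{j=1}^nf_j(S_j),\qquad W:=\sum_{j=1}^ns_j,\qquad
t_0:=\log(1+r_0).
\]
For equal blocks, the condition is $|f_j|\le1$, and $W=n$.

We shall use the following known fact (see \cite[Ch.~2]{SS91} or
\cite[\S\,2]{DJS22}). If a random variable has mean $0$, variance $1$ and
cumulants satisfying $|\kappa_m|\le m!\,\Delta^{2-m}$ for all $m\ge3$, then
its distribution function differs from the standard normal one, $\Phi$, by
at most $C/\Delta$, where $C$ is an absolute constant.

\begin{theorem}\label{thm:clt}
The cumulants of $X$ satisfy
\begin{equation}\label{eq:cumulants}
|\kappa_m(X)|\le2\,m!\,t_0^{1-m}\,W,\qquad m\ge1.
\end{equation}
If $\sigma^2:=\Var X>0$ then, with an absolute constant $C'$,
\begin{equation}\label{eq:BE}
\sup_{x\in\RR}\Bigl|\PP\Bigl\{\frac{X-\EE X}{\sigma}\le x\Bigr\}-\Phi(x)\Bigr|
\le\frac{C'W}{\sigma^3}.
\end{equation}
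\end{theorem}

\begin{proof}
For complex $t$ with $|t|\le t_0$, convexity of the exponential function
gives $|\rme^{tf_j}-1|\le\rme^{t_0s_j}-1\le r_0s_j$. By
Theorem~\ref{thm:main}, the function $\log\EE\,\rme^{tX}$ is analytic in
this disc. It vanishes at $0$, and its real part is at most $t_0W$. By
Carath\'eodory's inequality, its $m$-th Taylor coefficient has modulus at
most $2t_0W/t_0^m$. This is \eqref{eq:cumulants}.

The case $m=2$ shows that $K:=4W/(t_0\sigma^2)\ge1$. For $m\ge3$ it follows
that
\[
\frac{|\kappa_m(X)|}{\sigma^m}\le m!\,\frac K2\,(t_0\sigma)^{2-m}
\le m!\,\Bigl(\frac{t_0\sigma}{K}\Bigr)^{2-m}.
\]
The fact quoted above, with $\Delta=t_0^2\sigma^3/(4W)$, gives
\eqref{eq:BE}.
\end{proof}

\section{Comparison with Earlier Bounds}\label{sec:5}

\subsection{Zero-free radii}
Corollary~\ref{cor:PER} improves \eqref{eq:eta} for every $d\ge3$, by a
factor of order $d$, and Theorem~\ref{thm:matrix} improves it for $d=2$.
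The upper bound \eqref{eq:upper} replaces $1/\sqrt2\approx0.707$. For
\emph{real} arrays, Barvinok \cite[\S\,3]{Ba17} gives an approximation
algorithm when the entries are within a fixed distance less than
$\tan(\pi/(4d-4))$ of $1$. This equals $2-\sqrt3\approx0.268$ for $d=4$, so
the disc of radius $r_0$ contains that interval for all $d\ge4$.

On product spaces, Barvinok \cite{Ba24} obtains zero-free regions whose
size is the inverse square root of the number of coordinates in an
interaction. A square root also appears in \eqref{eq:assume}, but it
involves only the \emph{ratios} of the block sizes.

\subsection{Normal approximation}
For $d=2$, the statistic $X$ is the subject of Hoeffding's combinatorial
central limit theorem \cite{Ho51}, and \eqref{eq:BE} is contained in
Bolthausen's estimate \cite{Bo84}. For permutation statistics of higher
order, Berry--Esseen bounds with constants depending on the order are given
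in \cite{DT22}. The bounds of Theorem~\ref{thm:clt} are uniform in the
number of colours and in the block sizes, both of which may grow
arbitrarily fast with $n$.

\subsection{Summary}
The zero-free radius of multidimensional permanents is bounded away from
zero, and the radius $1/2$ is not optimal for matrices:
\[
\frac2{3\sqrt3}\le\lim_{d\to\infty}\rho_d\le\dots\le\rho_3\le\rho_2<0.685,
\qquad\rho_2>\frac12.
\]
We have not determined any of these constants exactly, and the proof of
Theorem~\ref{thm:matrix} as written gives no numerical value for
$r_1-1/2$.

\end{document}
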